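\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inv}{^{-1}}
\newcommand{\defi}{\textbf}
\newcommand{\Tbar}{\overline T}
\newcommand{\edge}[1]{\stackrel{#1}{\longleftarrow}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\type}{type}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}[lem]{Algorithm}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tree substitutions from bounded cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulbois and Minervino showed that, for a primitive substitution which is a parageometric iwip automorphism, the compact heart of the repelling tree is the limit of a computable tree substitution. We give an elementary proof. A length count shows that tiles do not overlap, and bounded cancellation gives a finite automaton from which all the gluings are read.
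\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $\sigma$ be a primitive substitution on an alphabet $A$ with at least two letters, and let $X_\sigma$ be its attracting shift. Suppose that $\sigma$ is also a fully irreducible (iwip) automorphism of the free group $F_A$. It then has a repelling real tree $T=T_{\sigma\inv}$, on which it acts by a homothety of ratio $1/\lambda$, where $\lambda=\lambda_{\sigma\inv}$ is the expansion factor of $\sigma\inv$~\cite{gjll}. A continuous map $Q$ sends $X_\sigma$ onto a compact subset $\Omega_A$ of the metric completion $\Tbar$, the limit set~\cite{ll,chl}. The words with letter $a$ at the origin are sent onto a piece $\Omega_a$.

As in~\cite{cm}, we call $\sigma$ \defi{parageometric} when $\Omega_A$ is convex. The limit set is then a compact real tree, the compact heart. Convexity is necessary for the theorem below, since a limit of trees is geodesic. We do not assume that $F_A$ acts freely on $T$.

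Jullian~\cite{jullian} built the compact heart by a tree substitution for some automorphisms, including Tribonacci. Coulbois and Minervino obtained the general result \cite[Theorem~1]{cm}. The purpose of this paper is to give a simpler proof of it. We include their refinement that the shapes and lengths of the prototiles are arbitrary.

\begin{thm}\label{thm:main}
Let $\sigma$ be a primitive substitution and a parageometric iwip automorphism. An algorithm computes from $\sigma$ finite sets $(V_a)_{a\in A}$ and gluing instructions with the following property. Let $W_a$ be any finite metric tree having $V_a$ among its vertices. Then the instructions define an initial tree $W$ and a tree substitution $\tau$, and there is $c>0$ such that
\[
\lambda^{-n}\tau^n(W)\longrightarrow(\Omega_A,c\,d)
\quad\text{and}\quad
\lambda^{-n}\tau^n(W_a)\longrightarrow(\Omega_a,c\,d)
\]
in the Gromov--Hausdorff topology, where $d$ is the metric of $\Tbar$.
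\end{thm}

The constant $c$ only records the unit of length, and dividing all edge lengths by $c$ makes it equal to $1$. The tree substitution is the one of~\cite{cm}. Its realization in the Rauzy fractal follows in a few lines (Remark~\ref{rem:rauzy}). The contour interval exchange of~\cite{cm} is a separate result, which we do not treat.

\subsection{Techniques and earlier work}

The proof in~\cite{cm} finds the points where tiles touch by combining several theorems: the description of the fibers of $Q$ by Kapovich and Lustig~\cite{kl} and by Coulbois, Hilion and Reynolds~\cite{chr}, the theory of compact hearts~\cite{chl}, Moss\'e's recognizability~\cite{mosse}, Queff\'elec's finiteness of singular words~\cite{queffelec}, and the eventual periodicity theorem of Holton and Zamboni~\cite{hz}. Its algorithm begins with a computation of singular words or of periodic Nielsen paths. Its convergence proof uses the indecomposability of $T$~\cite{ch-botany} and the Hilbert metric.

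We use none of these. Apart from the definitions of $T$ and $Q$, we quote only bounded backtracking, the minimality of $X_\sigma$ and the Perron--Frobenius theorem. There are three steps.
\begin{enumerate}
\item Comparing the lengths of the trees spanned by one long orbit shows that two pieces $\Omega_a$ share at most a point. By minimality, $Q$ then has finite fibers.
\item Hence $\sigma$ permutes finitely many orbits of pairs of intersecting leaves with the same image. Bounded cancellation turns this into an explicit test for the equality $Q(\gamma)=Q(\gamma')$ of two prefix-suffix expansions. This one test gives the finiteness of the sets $V_a$, the gluings and the algorithm.
\item The renormalized distances are averages under the powers of a stochastic matrix, and they converge by Markov's contraction argument.
\end{enumerate}

Several ingredients have antecedents. Inequality~\eqref{eq:length} is a case of the inequality for independent generators of Gaboriau, Levitt and Paulin~\cite[Proposition~6.1]{glp}. Lemma~\ref{lem:overlap} is a case of a result of Coulbois and Hilion~\cite[Proposition~4.3]{ch-rips}, and Lemma~\ref{lem:bridge} also follows from~\cite{kl,chr}; we prove both directly. Desubstitution through the action on ends is as in Coulbois~\cite{coulbois}, who also studied the points lying in several tiles. Letting $\sigma$ permute a finite set of asymptotic orbits is a classical device~\cite{bd,hz}, and the estimate in Proposition~\ref{prop:test} is the usual one for paths with one illegal turn~\cite{bh}. Our automaton is an analogue of the boundary graphs of Rauzy fractals~\cite{st}. The definition of the sets $V_a$, and the idea of finding a common positive column in a matrix of distances, come from~\cite{cm}.

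\section{Preliminaries and notations}

\subsection{Leaves and the prefix-suffix automaton}

We write $F=F_A$, $N=\#A$ and $X=X_\sigma$. Thus $X$ is the set of words of $A^\Z$ whose factors all occur in some $\sigma^n(a)$. By primitivity, the shift $S$ is minimal on $X$ and every factor of a word $\sigma^n(a)$ occurs in $X$. We let $[a]=\{Z\in X: Z_0=a\}$.

The Cayley tree $T_A$ has vertex set $F$ and an oriented edge $(g,a)$ from $g$ to $ga$ for each $a\in A$. A \defi{leaf} is a positively oriented line of $T_A$ which spells a word of $X$. We identify $X$ with the set of leaves through the vertex $1$, the edge leaving $1$ being labeled $Z_0$. The leaves through the edge $(g,a)$ then form the set $g[a]$.

We let $\sigma$ act on $T_A$ by stretching the edge $(g,a)$ over the positive path from $\sigma(g)$ to $\sigma(ga)$. Each leaf is mapped homeomorphically onto a leaf. This map on leaves is a bijection. It is injective because an automorphism is injective on the ends of $T_A$. It is surjective because, by compactness, each word of $X$ is a shift of a word of $\sigma(X)$.

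The \defi{prefix-suffix automaton} has vertex set $A$ and an edge $a\edge{p,s}b$ for each factorization $\sigma(b)=pas$. A path
\[
\gamma=a_0\edge{p_1,s_1}a_1\edge{p_2,s_2}\cdots\edge{p_n,s_n}a_n
\]
\defi{starts} at $a_n$ and \defi{ends} at $a_0$. Its \defi{head} is on the left and its \defi{tail} on the right, and infinite paths extend to the right. The paths of length $0$ are the letters. We put
\[
p(\gamma)=\sigma^{n-1}(p_n)\cdots\sigma(p_2)p_1,\qquad h_\gamma=\sigma^{-n}(p(\gamma)\inv).
\]
Paths of length $n$ from $b$ to $a$ correspond to occurrences of $a$ in $\sigma^n(b)$. So the edges $(h_\gamma,b)$ are exactly the edges of $T_A$ whose image under $\sigma^n$ contains $(1,a)$.

For $Z\in X$, exactly one edge of the leaf $\sigma^{-n}(Z)$ has an image containing $(1,Z_0)$. Therefore the non-empty compact sets $[\gamma]=\sigma^n(h_\gamma[a_n])$, for $|\gamma|=n$, form a partition of $X$, and $[\gamma]$ is the union of the sets $[\gamma e]$ over the edges $e$ ending at $a_n$. Each word of $X$ thus determines an infinite path, its \defi{expansion}, and each infinite path is the expansion of at least one word.

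Let $k$ be the largest length of the reduced words $\sigma^{\pm1}(a)$, $a\in A$. We recall the bounded cancellation lemma~\cite{cooper} with an explicit constant:
\begin{equation}\label{eq:bcc}
\text{if $uv$ is reduced, at most $B=2k^3+k$ pairs of letters cancel in $\sigma(u)\sigma(v)$.}
\end{equation}
Indeed, let $w$ be a common prefix of $\sigma(u\inv)$ and $\sigma(v)$. There are prefixes $u'$ of $u\inv$ and $v'$ of $v$ whose images are within $k$ of $w$ in $T_A$. Then $|v'|\le|u'^{-1}v'|\le2k^2$, so $|w|\le k|v'|+k\le B$.

\subsection{The repelling tree}

We recall the construction of $T$ from~\cite{gjll}. Take a train-track representative of $\sigma\inv$~\cite{bh}. Its transition matrix is primitive. It lifts to a map $\theta$ of a metric simplicial tree $\widetilde\Gamma$ with a free action of $F$, such that $\theta(gy)=\sigma\inv(g)\theta(y)$ and $\theta^n$ stretches each edge injectively by the factor $\lambda^n$. The real tree $T$ is the metric quotient of $\widetilde\Gamma$ for the pseudo-distance
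\[
\lim_{n\to\infty}\lambda^{-n}d(\theta^ny,\theta^ny').
\]
The group $F$ acts on $\Tbar$ by isometries and has no global fixed point. The map $\theta$ induces $H\inv$, where $H$ is a homothety of ratio $1/\lambda$ satisfying $H(gx)=\sigma(g)H(x)$. We need three properties. An \defi{arc} always has distinct endpoints.

\begin{enumerate}
\item[(T1)] For $x\in T$, the function $g\mapsto d(x,gx)$ is a pointwise limit of functions $g\mapsto d(y_n,gy_n)$ given by free actions of $F$ on metric simplicial trees.
\item[(T2)] For $o\in T$ there is a constant $K$ such that, whenever a vertex $g$ lies on a geodesic $[h,h']$ of $T_A$, the point $go$ is within $K$ of $[ho,h'o]$.
\item[(T3)] For any two arcs $I,J$ of $\Tbar$, there is $g\in F$ such that $I\cap gJ$ is an arc.
\end{enumerate}
Property (T1) is the definition of the distance. Property (T2) is bounded backtracking, see \cite[\S3]{gjll} or \cite[Lemma~3.1]{bfh}. For (T3), each of $I$ and $J$ contains the image of a subarc of an edge of $\widetilde\Gamma$. By primitivity, for large $n$ both $H^{-n}I$ and $H^{-n}J$ contain a translate of the image of one fixed edge. Now apply $H^n$.

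\subsection{Tiles}

The continuous map $Q:X\to\Tbar$ satisfies $Q(SZ)=Z_0\inv Q(Z)$ and $Q(\sigma Z)=H(Q(Z))$ \cite{ll,chl,coulbois}. By the first formula it extends equivariantly to all leaves, and the second formula still holds. We call $Q(L)$ the \defi{image} of the leaf $L$. We write $\Omega=\Omega_A=Q(X)$ and $\Omega_a=Q([a])$. The leaves through $g$ have their images in $g\Omega$. From now on $\Omega$ is convex. It is not a single point, as such a point would be fixed by $F$.

For a path $\gamma$ of length $n$ starting at $b$, put
\[
f_\gamma=H^n\circ h_\gamma=p(\gamma)\inv H^n,\qquad \Omega_\gamma=Q([\gamma])=f_\gamma(\Omega_b).
\]
The sets $\Omega_\gamma$ are the \defi{tiles of level $n$}. They cover $\Omega$, and $f_{\gamma\gamma'}=f_\gamma f_{\gamma'}$. For an infinite path $\gamma$, let $\gamma|_n$ be its head of length $n$. The tiles $\Omega_{\gamma|_n}$ shrink to a point $Q(\gamma)$, which is the image of any word with expansion $\gamma$. We have $Q(\beta\gamma)=f_\beta(Q(\gamma))$ for any finite head $\beta$.

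\section{Tree substitutions}

\subsection{Leaves with the same image}

The point $Q(Z)$ lies in $\Omega_{Z_0}$ and in $Z_{-1}\inv\Omega_{Z_{-1}}$. So it determines the letters $Z_{-1}$ and $Z_0$, unless it belongs to the \defi{critical set}
\[
C=\bigcup_{a\ne b}\ (\Omega_a\cap\Omega_b)\cup(a\inv\Omega_a\cap b\inv\Omega_b).
\]
A \defi{fork} is an ordered pair of distinct leaves which meet and have the same image. The two leaves of a fork part at some vertex $g$, and their image is then in $gC$.

\begin{lem}\label{lem:bridge}
An edge of $T_A$ which separates two leaves with image $x$ lies on a leaf with image $x$. Consequently, all tiles are convex, and a point outside $FC$ is the image of at most one leaf.
\end{lem}

\begin{proof}
Let the edge $\varepsilon$ separate $L$ from $L'$. Fix $o\in T$ and let $D=\max_{y\in\Omega}d(o,y)$. The image of a leaf through $g$ is within $D$ of $go$.

Choose vertices $h$ on $\sigma^{-n}(L)$ and $h'$ on $\sigma^{-n}(L')$. The points $ho$ and $h'o$ are within $D$ of $H^{-n}x$. By (T2), any leaf which meets $[h,h']$ has its image within $2D+K$ of $H^{-n}x$. The path $\sigma^n([h,h'])$ joins $L$ to $L'$, so some edge of $[h,h']$ is mapped over $\varepsilon$. Take a leaf through that edge and apply $\sigma^n$. We get a leaf through $\varepsilon$ with image within $\lambda^{-n}(2D+K)$ of $x$. The images of the leaves through $\varepsilon$ form a compact set, so this set contains $x$.

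If $x\in\Omega\cap a\Omega$, then $x$ is the image of a leaf through $1$ and of a leaf through $a$. The edge $(1,a)$ lies on one of them or separates them, so $x\in\Omega_a$. Hence $\Omega_a=\Omega\cap a\Omega$ is convex, and so is every tile.

Finally, let $L\neq L'$ have image $x$. If they are disjoint, replace $L'$ by a leaf with image $x$ through the first edge of the geodesic from $L$ to $L'$. We now have a fork, so $x\in FC$.
\end{proof}

\begin{lem}\label{lem:overlap}
The critical set $C$ is finite.
\end{lem}

\begin{proof}
Fix $Z\in X$ and $m\ge1$, and let $x_i=Q(S^iZ)=(Z_0\cdots Z_{i-1})\inv x_0$. Consider the finite trees
\[
Y=\conv\{x_0,\dots,x_m\},\qquad Y_a=\conv\{x_i: 0\le i<m,\ Z_i=a\}.
\]
Both $Y_a$ and $a\inv Y_a$ lie in $Y$. Writing $|\cdot|$ for total length, we claim that
\begin{equation}\label{eq:length}
\sum_{a\in A}|Y_a|\le|Y|.
\end{equation}
This inequality makes sense for any point $x_0$ of any tree on which $F$ acts. Both sides are continuous functions of the distances $d(x_i,x_j)$, because the length of the hull of a finite set is half that of a shortest closed tour through it. By (T1) and the density of $T$ in $\Tbar$, it is enough to treat a free action on a simplicial tree, subdivided so that $x_0$ is a vertex.

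In that case, form a graph whose nodes are the edges of $Y$, with a link from $\eta$ to $a\inv\eta$ for each $a\in A$ and each edge $\eta$ of $Y_a$. A cycle would give a non-trivial reduced word fixing an edge. So each component has fewer links than nodes. The nodes of a component all have the same length, and summing over the components gives~\eqref{eq:length}.

Let $\delta>0$. By minimality, for large $m$ each $Y_a$ is $\delta$-dense in $\Omega_a$. The sets $\Omega_a$ cover the connected set $\Omega$. We can therefore make $\bigcup_aY_a$ connected, and reach $x_m$, by adding at most $N$ arcs of length at most $2\delta$. The result contains $Y$. For $a\ne b$ we obtain
\[
|Y|\le\sum_{a'\in A}|Y_{a'}|-|Y_a\cap Y_b|+2N\delta,
\]
so that $|Y_a\cap Y_b|\le2N\delta$ by~\eqref{eq:length}. If $\Omega_a\cap\Omega_b$ contained an arc of length $l$, we would have $|Y_a\cap Y_b|\ge l-2\delta$, which is impossible for small $\delta$. Thus the convex set $\Omega_a\cap\Omega_b$ has at most one point.

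The sets $a\inv\Omega_a$ also cover $\Omega$. The same argument applies to them, with $a\inv Y_a$ in place of $Y_a$ and $x_0$ in place of $x_m$.
\end{proof}

\begin{lem}\label{lem:fibers}
The map $Q:X\to\Omega$ has finite fibers.
\end{lem}

\begin{proof}
For $Z\in X$ let $x_i=Q(S^iZ)$. If $x_i\notin C$, then $x_i$ determines $Z_{i-1}$, $Z_i$ and $x_{i\pm1}$. So a stretch $x_i,\dots,x_j$ between two consecutive visits to $C$ is determined by $x_i\in C$ and the letter $Z_i$. Hence there is a finite set $E\supseteq C$ containing all such stretches, for all $Z$.

The set $Q\inv(\Omega\smallsetminus E)$ is open and non-empty. By minimality there is $r$, independent of $Z$, such that any $r$ consecutive points $x_i$ include one outside $E$. Any two visits to $C$ are therefore less than $r$ steps apart.

Now fix $x_0$. The letters $Z_0,Z_1,\dots$ are forced until the first visit to $C$, and they are forced again $r$ steps later. This leaves at most $N^r$ right halves for $Z$, and likewise at most $N^r$ left halves.
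\end{proof}

\subsection{Singular points}

Let $\lambda_\sigma>1$ be the Perron--Frobenius eigenvalue of $\sigma$. Give the letters weights $0<\|a\|\le1$, read from an eigenvector, so that $\|\sigma(a)\|=\lambda_\sigma\|a\|$. Here the weight of an element of $F$ is the sum of the weights of the letters of its reduced word, with $\|a\inv\|=\|a\|$. Put
\[
R=\frac{2(B+k)}{\lambda_\sigma-1}.
\]

\begin{prop}\label{prop:test}
Let $\gamma$ and $\gamma'$ be infinite paths whose edges carry the prefixes $p_1,p_2,\dots$ and $p'_1,p'_2,\dots$. Define
\[
g_0=1,\qquad g_n=\sigma\inv\big(p_n\,g_{n-1}\,p_n'^{-1}\big).
\]
Then $Q(\gamma)=Q(\gamma')$ if and only if $\|g_n\|\le R$ for all $n$.
\end{prop}

\begin{proof}
Let $h_n=h_{\gamma|_n}$ and $h'_n=h_{\gamma'|_n}$. Since $h_n=\sigma\inv(h_{n-1}p_n\inv)$, we have $g_n=h_n\inv h'_n$. For any point $y$, the points $f_{\gamma|_n}(y)$ and $f_{\gamma'|_n}(y)$ converge to $Q(\gamma)$ and $Q(\gamma')$, and their distance is $\lambda^{-n}d(y,g_ny)$. If the $g_n$ are bounded, the two limits agree.

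For the converse, we first show that $\sigma\inv$ maps forks to forks. Every fork has a translate whose two leaves lie in $Q\inv(C)\subseteq X$. By Lemmas~\ref{lem:overlap} and~\ref{lem:fibers}, there are thus finitely many $F$-orbits of forks. The map $\sigma$ sends forks to forks. It is injective on their orbits, because it is bijective on leaves and on $F$. Hence it permutes these orbits, and the claim follows.

Assume now that $Q(\gamma)=Q(\gamma')$, and let $Z,Z'\in X$ have expansions $\gamma,\gamma'$. These two leaves are equal or form a fork, so $\sigma^{-n}(Z)$ and $\sigma^{-n}(Z')$ meet. The first contains $h_n$ and the second contains $h'_n$. The geodesic $[h_n,h'_n]$ therefore follows the first leaf and then the second. In other words, $g_n$ is a reduced product $uv$, where each of $u$ and $v$ is a positive word or the inverse of one, possibly empty. By~\eqref{eq:bcc},
\[
\lambda_\sigma\|g_n\|-2B\le\|\sigma(g_n)\|\le\|g_{n-1}\|+2k .
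\]
By induction, $\|g_n\|\le R$.
\end{proof}

The test is carried out by a finite automaton $\mathcal G$. Its states are the triples $(a,g,a')\in A\times F\times A$ with $\|g\|\le R$. Two edges $e=(a\edge{p,s}b)$ and $e'=(a'\edge{p',s'}b')$ label the transition
\[
(a,g,a')\longrightarrow\big(b,\sigma\inv(p\,g\,p'^{-1}),b'\big)
\]
whenever both triples are states.

A pair of infinite paths is \defi{singular} if they have the same image and their heads of length one differ. By Proposition~\ref{prop:test}, the singular pairs are the labels of the infinite walks in $\mathcal G$ which leave a state $(a,1,a')$ by a transition with $e\ne e'$. We call these walks singular too.

The set of \defi{singular points} of $\Omega_a$ is
\[
V_a=\{v\in\Omega_a : f_\gamma(v)\in\Omega_{\gamma'}\text{ for some paths }\gamma\ne\gamma'\text{ with }|\gamma|=|\gamma'|,\ \gamma\text{ starting at }a\}.
\]

\begin{prop}\label{prop:singular}\
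\begin{enumerate}
\item Two tiles $\Omega_\gamma$ and $\Omega_{\gamma'}$ of the same level, with $\gamma\ne\gamma'$, share at most one point.
\item There are finitely many singular walks. Each consists of a first transition, a walk without repeated states, and a cycle without repeated states which is run forever.
\item Each $V_a$ is finite and non-empty. If $v\in V_a$ lies in $\Omega_e$ for an edge $e$ from $b$ to $a$, then $f_e\inv(v)\in V_b$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A common point is the image of two distinct leaves, so it lies in the countable set $FC$. A countable convex set has at most one point.

(2) The image of a singular pair lies in two tiles of level one. By (1) there are finitely many such points, and by Lemma~\ref{lem:fibers} there are finitely many singular pairs. Write a singular walk as $\alpha\beta\zeta$, where $\beta$ is the first cycle completed after the first transition. The walks $\alpha\beta^j\zeta$ are all singular, so two of them coincide. This gives $\zeta=\beta^\infty$.

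(3) Let $v\in V_a$, and write $v=Q(\delta)$ and $f_\gamma(v)=Q(\gamma'\delta')$, with $\delta$ ending at $a$. Removing the common head of $\gamma\delta$ and $\gamma'\delta'$ leaves a singular pair. It follows that $V_a$ consists of the points $Q(\delta)$, where $\delta$ ends at $a$ and
\begin{equation}\label{eq:tails}
\parbox{.8\textwidth}{$\delta$ is obtained from a member of a singular pair by removing a head, of positive length if the two members end at the same letter.}
\end{equation}
Conversely, all these points are in $V_a$ by definition. By (2), there are finitely many such $\delta$. The set $V_a$ is non-empty because $\Omega$ is connected, so that $\Omega_a$ meets some other $\Omega_b$.

Finally, if $v\in\Omega_e$, then $f_{\gamma e}(f_e\inv v)=f_\gamma(v)$ lies in some tile $\Omega_{\gamma'e'}$, and $\gamma e\ne\gamma'e'$.
\end{proof}

\subsection{The tree substitution}

We use the notion of tree substitution of~\cite{jullian,cm}. The \defi{prototiles} $W_a$ are finite trees with sets $V_a$ of \defi{gluing vertices}. A \defi{patch} is a tree made of copies of prototiles by identifying gluing vertices. A \defi{tree substitution} $\tau$ assigns to each $W_a$ a patch $\tau(W_a)$, and to each $v\in V_a$ a gluing vertex $\tau(v)$ of that patch. It acts on a patch copy by copy, and glues $\tau(v)$ to $\tau(v')$ whenever $v$ was glued to $v'$.

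Let $W_a$ be any finite metric tree having the singular points $V_a$ among its vertices. For a path $\gamma$ starting at $b$, let $W_\gamma$ be a copy of $W_b$, and say that its vertex $v\in V_b$ has \defi{position} $f_\gamma(v)\in\Omega$. Our rule is to \emph{identify the gluing vertices which have the same position}.
\begin{itemize}
\item The tree $W$ is obtained by this rule from the $W_a$, $a\in A$.
\item The patch $\tau(W_a)$ is obtained by this rule from the $W_e$, for the edges $e$ ending at $a$.
\item For $v\in V_a$, the vertex $\tau(v)$ is the gluing vertex of $\tau(W_a)$ with position $v$. It exists by Proposition~\ref{prop:singular}(3).
\end{itemize}

\begin{algo}\label{algo}\
\begin{enumerate}
\item Compute $\sigma\inv$, the weights and the bound $R$, and build $\mathcal G$.
\item List the singular walks, which have the form given in Proposition~\ref{prop:singular}(2). List the eventually periodic paths $\delta$ in~\eqref{eq:tails}. Those ending at $a$ represent the points of $V_a$.
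\item The vertex represented by $\delta$ has position $Q(\delta)$ in $W$, and position $Q(e\delta)$ in $W_e$. Compare these positions by Proposition~\ref{prop:test}. This removes repetitions from $V_a$ and gives all the gluings and the vertices $\tau(v)$.
\item Take for $W_a$ any tree containing $V_a$, for instance a star with unit edges.
\end{enumerate}
Each comparison in step~(3) terminates. Indeed both paths are eventually periodic, so either $\|g_n\|$ exceeds $R$, or the triple formed by $g_n$ and the two current tails repeats. The weights and $R$ are real algebraic numbers, so all inequalities can be decided.
\end{algo}

Let $G_n\subseteq\Omega$ be the finite set of positions of the gluing vertices of the $W_\gamma$ with $|\gamma|=n$. By Proposition~\ref{prop:singular}(3), $G_n\subseteq G_{n+1}$. The \defi{pieces of level $n$} of an arc of $\Omega$ are those of its intersections with tiles of level $n$ which are arcs.

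\begin{lem}\label{lem:patch}
The iterate $\tau^n(W)$ is a tree, obtained from the $W_\gamma$ with $|\gamma|=n$ by identifying gluing vertices with the same position. For distinct $x,y\in G_n$, the arc $[x,y]$ is a concatenation of pieces $[x_{i-1},x_i]\subseteq\Omega_{\gamma_i}$ of level $n$, where $x_{i-1}$ and $x_i$ are positions of gluing vertices of $W_{\gamma_i}$. The geodesic from $x$ to $y$ in $\tau^n(W)$ successively crosses each $W_{\gamma_i}$ from $x_{i-1}$ to $x_i$.
\end{lem}

\begin{proof}
We obtain the description of $\tau^n(W)$ by induction. The map $\tau$ preserves positions, so only vertices with equal positions get identified. Conversely, suppose that gluing vertices of $W_{\gamma e}$ and $W_{\gamma'e'}$ have the same position $x$. If $\gamma=\gamma'$, they are identified in $\tau(W_\gamma)$. Otherwise $x\in\Omega_\gamma\cap\Omega_{\gamma'}$. By the definition of singular points, $W_\gamma$ and $W_{\gamma'}$ then have gluing vertices at $x$. These are glued, and their images under $\tau$ are the two given vertices.

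Consider now the bipartite graph joining each path $\gamma$ of length $n$ to the positions of the gluing vertices of $W_\gamma$. It is connected, because $\Omega$ is connected and every point common to two tiles is a position for both. A walk $x_0,\gamma_1,x_1,\dots,\gamma_j,x_j$ without backtracking gives arcs $[x_{i-1},x_i]\subseteq\Omega_{\gamma_i}$. By Proposition~\ref{prop:singular}(1), two consecutive arcs meet only at their common endpoint. In a real tree, their concatenation is therefore the arc $[x_0,x_j]$, and they are its pieces. In particular $x_0\ne x_j$, so the bipartite graph is a tree. All the assertions follow.
\end{proof}

The same proof applies to $\tau^n(W_a)$, with $\Omega_a$ and the paths ending at $a$. In particular, $\tau(W_a)$ is a patch.

\subsection{Convergence}

A \defi{segment} is a pair $s=(b,I)$, where $I=[v,v']$ is the arc of $\Omega_b$ between two distinct points of $V_b$. The set of segments is finite. Put
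\[
\rho(s)=d_{W_b}(v,v')/d(v,v')>0.
\]
By Lemma~\ref{lem:patch}, each piece of level $n$ of an arc with endpoints in $G_n$ has the form $f_\gamma(I)$, with $\gamma$ starting at $b$ and $(b,I)$ a segment. We call this segment the \defi{type} of the piece.

Let $\Pi(s,t)$ be the proportion of the length of $s$ which is covered by its pieces of level one and type $t$. The matrix $\Pi$ is stochastic. A piece $f_\gamma(I)$ is subdivided at the next level in the same way as $I$, so $\Pi^n(s,t)$ is the corresponding proportion at level $n$.

Let $d_n$ be the metric of $\lambda^{-n}\tau^n(W)$. For $x,y\in G_m$ and $n\ge m$, Lemma~\ref{lem:patch} gives
\begin{equation}\label{eq:average}
d_n(x,y)=\sum_{J}|J|\cdot(\Pi^{n-m}\rho)(\type J),
\end{equation}
where $J$ runs over the pieces of level $m$ of $[x,y]$.

\begin{lem}\label{lem:markov}
The vectors $\Pi^n\rho$ converge to a constant vector with value $c>0$.
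\end{lem}

\begin{proof}
We show that any two segments $(a,I)$ and $(a',J)$ have pieces of level $n$ of the same type, for all large $n$. By (T3), there is $g\in F$ such that $I\cap gJ$ is an arc. Let $\omega$ be the fixed point of $H$. Choose an interior point $x$ of this arc outside the countable set $FC\cup F\omega$. By Lemma~\ref{lem:bridge}, $x$ is the image of a unique leaf $L$. Since $x\in\Omega_a\cap g\Omega_{a'}$, this leaf contains both edges $(1,a)$ and $(g,a')$.

If a vertex $u$ of $L$ is the image under $\sigma^n$ of a vertex of $\sigma^{-n}(L)$, then $x\in uH^n(\Omega)$. As $x\ne u\omega$, for each $u$ this happens for only finitely many $n$. So for large $n$, a single edge $(h,b)$ of $\sigma^{-n}(L)$ is mapped over both $(1,a)$ and $(g,a')$. This gives paths $\gamma$ from $b$ to $a$ and $\gamma'$ from $b$ to $a'$ with
\[
f_\gamma=H^n\circ h=g\,f_{\gamma'}.
\]
Since $L$ is unique, $\Omega_\gamma$ is the only tile of level $n$ containing $x$. Hence $I\cap\Omega_\gamma$ is an arc. For large $n$ the tile is so small that
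\[
I\cap\Omega_\gamma=gJ\cap\Omega_\gamma=g\,(J\cap\Omega_{\gamma'}).
\]
Thus the pieces $I\cap\Omega_\gamma$ and $J\cap\Omega_{\gamma'}$ have the same type.

We can therefore fix $n$ such that any two rows of $\Pi^n$ have positive entries in a common column. If $\kappa$ is the least positive entry of $\Pi^n$, then applying $\Pi^n$ to a vector multiplies the gap between its maximum and its minimum by at most $1-\kappa$. Applying $\Pi$ never raises the maximum or lowers the minimum. So $\Pi^j\rho$ tends to a constant $c\ge\min\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{algo} computes $W$ and $\tau$. Fix $m$. By~\eqref{eq:average} and Lemma~\ref{lem:markov}, $d_n$ converges to $c\,d$ on the finite set $G_m$.

Every tile of level $m$ meets $G_m$, so $G_m$ is $\epsilon_m$-dense in $\Omega$, where $\epsilon_m=\lambda^{-m}\diam\Omega$. For $n\ge m$, every point of $\lambda^{-n}\tau^n(W)$ is within $\lambda^{-n}\Delta$ of $G_n$, where $\Delta=\max_b\diam W_b$. Moreover $d_n\le(\max\rho)\,d$ on $G_n$, by~\eqref{eq:average}. Hence $G_m$ is $(\epsilon_m\max\rho+\lambda^{-n}\Delta)$-dense in $\lambda^{-n}\tau^n(W)$. It follows that
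\[
\limsup_{n\to\infty}\ d_{GH}\big(\lambda^{-n}\tau^n(W),(\Omega,c\,d)\big)\le(c+\max\rho)\,\epsilon_m .
\]
Let $m$ tend to infinity. Keeping only the paths which end at $a$ gives the statement for $W_a$ and $\Omega_a$.
\end{proof}

\begin{rem}\label{rem:rauzy}
Suppose moreover that $\sigma$ is irreducible Pisot. Let $M_\sigma$ be its matrix, and let $\pi:F\to E_c$ be the abelianization followed by the projection onto the contracting space along the expanding line. The Rauzy fractal $\mathcal R_\sigma$ is the set of limits $\varphi(\gamma)=\lim_n\pi(p(\gamma|_n))$.

If $Q(\gamma)=Q(\gamma')$, then by Proposition~\ref{prop:test}
\[
\pi(p(\gamma|_n))-\pi(p(\gamma'|_n))=M_\sigma^n\pi(g_n)\longrightarrow0.
\]
So $\varphi=\psi\circ Q$ for a map $\psi$ from $\Omega$ onto $\mathcal R_\sigma$, and $\psi\circ f_\gamma=M_\sigma^{|\gamma|}\psi+\pi(p(\gamma))$. Choose continuous maps $j_b:W_b\to E_c$ equal to $\psi$ on $V_b$, and map $W_\gamma$ to $E_c$ by $M_\sigma^{|\gamma|}j_b+\pi(p(\gamma))$. These maps agree at glued vertices, so they define a map on $\tau^n(W)$. The image of $W_\gamma$ meets $\psi(\Omega_\gamma)$, and the diameters of both sets tend uniformly to $0$. The images of $\tau^n(W)$ thus converge to $\mathcal R_\sigma$ in the Hausdorff metric. This is the general assertion of \cite[Theorem~2]{cm}.
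\end{rem}

\section{Example}

For the Tribonacci substitution $\sigma:a\mapsto ab,\ b\mapsto ac,\ c\mapsto a$, the inverse is $a\mapsto c$, $b\mapsto c\inv a$, $c\mapsto c\inv b$. The prefix-suffix automaton has five edges:
\[
e_1=a\edge{\epsilon,b}a,\quad e_2=a\edge{\epsilon,c}b,\quad e_3=a\edge{\epsilon,\epsilon}c,\quad e_4=b\edge{a,\epsilon}a,\quad e_5=c\edge{a,\epsilon}b .
\]
The first three have $f_e=H$, and the last two have $f_e=a\inv H$. Let $\delta=e_1(e_1e_2e_4)^\infty$. For the pair $(\delta,e_4\delta)$, the sequence of Proposition~\ref{prop:test} is
\[
1,\quad c\inv,\quad b\inv c,\quad a\inv b,\quad c\inv a,\quad b\inv c,\quad\dots
\]
and it continues with period three. So $x=Q(\delta)$ is fixed by $a\inv H$. It is the common point of $\Omega_a$, $\Omega_b$ and $\Omega_c$, and $Hx$ is the common point of the three tiles of level one in $\Omega_a$. Taking tails, we recover the singular points found in~\cite{cm}:
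\[
V_a=\{x,\ c\inv x,\ b\inv x\},\qquad V_b=\{x,\ a\inv x\},\qquad V_c=\{x\}.
\]
The segments are $s_1=[x,c\inv x]$, $s_2=[c\inv x,b\inv x]$ and $s_3=[b\inv x,x]$ in $\Omega_a$, and $s_4=[x,a\inv x]$ in $\Omega_b$. The types of their pieces of level one are
\[
s_1\mapsto s_2,\qquad s_2\mapsto s_3s_4,\qquad s_3\mapsto s_4s_1,\qquad s_4\mapsto s_1 .
\]
Comparing lengths gives $\lambda^4=2\lambda+1$. Hence $\lambda\approx1.395$ is the expansion factor of the inverse of the Tribonacci automorphism.

\end{document}
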